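\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CR}{{\mathcal R}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A short proof of the positivity criterion for tropical multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiang He proved that the dimensions of the projections of a translation-admissible tropical variety $\Gamma\subset\BR^{m_1}\times\cdots\times\BR^{m_k}$ determine which of its multidegrees are positive. We give a short proof. Translation-admissibility makes the rational linear forms on $\Gamma$ into a matroid, and a multidegree is positive exactly when the facet normals of the divisors have an independent transversal. The criterion is then the Hall--Rado marriage condition. The same argument applies to arbitrary tropical divisors.
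\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible variety $X\subset\BP^{m_1}\times\cdots\times\BP^{m_k}$ and a tuple $\mathbf n=(n_1,\dotsc,n_k)$ of non-negative integers with sum $\dim X$. Cutting $X$ with $n_i$ general hyperplanes from the $i$-th factor, for every $i$, gives its \textit{multidegree} of type $\mathbf n$. Put $n_I=\sum_{i\in I}n_i$ for $I\subset[k]=\{1,\dotsc,k\}$. Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite[Theorem A]{CCLMZ} showed that this multidegree is positive precisely when, for each $I$, the image of $X$ in $\prod_{i\in I}\BP^{m_i}$ has dimension at least $n_I$. Related criteria appear in \cite{KK,HX}.

He \cite{He} found a tropical counterpart, and derived the algebraic statement from it. Let $\CR=\BR^{m_1}\times\cdots\times\BR^{m_k}$, with projections $\pi_I\colon\CR\to\prod_{i\in I}\BR^{m_i}$ and $\pi_i=\pi_{\{i\}}$. Choose a positive tropical divisor $\Lambda_i$ in each $\BR^{m_i}$ (Definition~\ref{def:main}). For a tropical variety $\Gamma\subset\CR$ of dimension $n=n_1+\cdots+n_k$, set
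$$\deg^{\mathbf n}_\CR(\Gamma)=\deg\big(\Gamma\cdot\pi_1^{-1}(\Lambda_1)^{n_1}\cdots\pi_k^{-1}(\Lambda_k)^{n_k}\big),$$
where the products are stable intersections. Irreducibility is replaced by \textit{translation-admissibility}, which asks that $\Gamma+V$ be pure-dimensional for all rational subspaces $V$.

\begin{thm}[{\cite[Theorems 1.2 and 3.2]{He}}]\label{thm:main}
For translation-admissible $\Gamma$, the multidegree $\deg^{\mathbf n}_\CR(\Gamma)$ is positive exactly when $\dim\pi_I(\Gamma)\geq n_I$ for every $I\subset[k]$.
\end{thm}

The proof in \cite{He} runs two inductions on the codimension, each of which enlarges $\Gamma$ by a suitably chosen line. The first finds one facet that satisfies all the inequalities \cite[Lemma 3.1]{He}. The second deduces positivity, after the divisors have been replaced by recession fans and then by unions of hyperplanes. Cid-Ruiz \cite{CR} recently extended the theorem to projection-pure and facet-selectable varieties, using toric intersection theory, Minkowski weights and the theorem of \cite{CCLMZ}. To recover Theorem~\ref{thm:main} from that extension one still needs He's first induction.

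The proof given here needs neither induction on the codimension, and it uses no general position argument, recession fans or algebraic geometry. The idea is to record the dimension $r(A)$ of the image of $\Gamma$ under \textit{every} finite set $A$ of rational linear forms, and not only under the maps $\pi_I$. There are three steps.
\begin{enumerate}
\item A product $\Gamma\cdot D_1\cdots D_n$ with divisors $D_j$ is positive exactly when one can pick a facet normal $\ell_j$ of each $D_j$ so that $r(\{\ell_1,\dotsc,\ell_n\})=n$ (Lemma~\ref{lem:transversal}).
\item If $\Gamma$ is translation-admissible, then $r$ is submodular (Lemma~\ref{lem:submodular}).
\item For submodular $r$, such a choice exists exactly when Hall's condition holds (Lemma~\ref{lem:rado}).
\end{enumerate}
All three are proved in full. The only results we quote are the basic properties of stable intersection in Proposition~\ref{prop:basic}. The outcome, Theorem~\ref{thm:general}, is more general than Theorem~\ref{thm:main}: the divisors need not be positive, nor come from the factors of a product.

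Each step has a precedent. Step (1) is a version for several factors of \cite[Lemma 2.9]{He}, and is related to the facet-wise criterion of \cite{CR}. Step (2) carries the argument of \cite[Proposition 3.4]{He} from the maps $\pi_I$ over to arbitrary sets of forms. On coordinate functions, $r$ is the rank function of Yu's independence complex \cite{Yu17}. Step (3) is Rado's theorem \cite{Rado}, and we reproduce its classical proof by deletion (see \cite{Welsh} and \cite[\S 11.2]{Oxley}). Independent transversals have been used before to decide whether intersections are non-zero, for instance for generic Laurent polynomials \cite{Yu16} and in Chow rings of matroids \cite{BES}. Our contribution is the observation that Rado's theorem applies to $\Gamma$ as a whole, so that no separate search for a good facet is needed.

\subsection*{Roadmap}
Steps (1) and (2) occupy Section~\ref{sec:prelim}. Section~\ref{sec:proof} contains step (3) and the proof of Theorem~\ref{thm:main}, followed by a remark on weakening its hypothesis.

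\subsection*{Notation and Conventions}

\begin{conv}
A \textit{tropical variety} in $\BR^m$ is a finite, rational, pure-dimensional polyhedral complex with positive integer weights that satisfy the balancing condition. Its maximal cells are its \textit{facets}. \textit{Divisors} have codimension one and \textit{curves} have dimension one. The degree of a zero-dimensional variety $Z$ is the sum of its weights. We write $Z>0$ when the degree is positive, that is, when $Z$ is non-empty. Throughout, $\Gamma\subset\BR^m$ is a non-empty tropical variety of dimension $n$.
\end{conv}

\begin{nota}
The \textit{direction} $\Lin(P)$ of a polyhedron $P$ is the linear span of $P-P$. For each facet $F$ of a divisor $D$, fix a rational linear form with kernel $\Lin(F)$. These finitely many forms are the \textit{normals} of $D$. Given sets $A_1,\dotsc,A_n$ and $J\subset[n]$, we write $A_J=\bigcup_{j\in J}A_j$.
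\end{nota}

\begin{nota}
A finite set $A$ of rational linear forms on $\BR^m$ defines a map $p_A\colon\BR^m\to\BR^A$, $x\mapsto(\ell(x))_{\ell\in A}$. With $P$ ranging over the facets of $\Gamma$, put
$$r_P(A)=\dim p_A(P),\qquad r(A)=\dim p_A(\Gamma)=\max_P r_P(A).$$
Thus $r_P(A)$ is the rank of the forms in $A$ after restriction to $\Lin(P)$. The function $r$ is non-decreasing and satisfies $0\leq r(A)\leq|A|$.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical intersection theory}
We use the following standard facts.

\begin{prop}\label{prop:basic}
Let $X$ and $Y$ be tropical varieties in $\BR^m$.
\begin{enumerate}
\item \textup{(\cite[Lemma 2.6, Theorems 2.13 and 2.14]{JY})} The stable intersection $X\cdot Y$ is empty or is a tropical variety of codimension $\codim X+\codim Y$. Its support is the union of the sets $P\cap Q$, over the facets $P$ of $X$ and $Q$ of $Y$ with $\Lin(P)+\Lin(Q)=\BR^m$. This product is commutative and associative.
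\item \textup{(\cite[Propositions 3.2 and 3.3]{AHR})} Translating the factors of a zero-dimensional stable intersection does not change its degree.
\end{enumerate}
\end{prop}

\begin{defn}
Let $A_1,\dotsc,A_n$ be finite sets of rational linear forms. An \textit{independent transversal} is a choice of $\ell_j\in A_j$, for each $j\in[n]$, with $r(\{\ell_1,\dotsc,\ell_n\})=n$. Equivalently, $\ell_1,\dotsc,\ell_n$ are linearly independent on $\Lin(P)$ for some facet $P$ of $\Gamma$.
\end{defn}

\begin{lem}\label{lem:transversal}
Let $D_1,\dotsc,D_n$ be tropical divisors in $\BR^m$, and let $A_j$ be the set of normals of $D_j$. Then $\Gamma\cdot D_1\cdots D_n>0$ if and only if $A_1,\dotsc,A_n$ have an independent transversal.
\end{lem}

\begin{proof}
Let $X$ be a tropical variety of dimension $d\geq1$ and $D$ a divisor. We claim that, as $v$ ranges over $\BR^m$, the directions of the facets of $X\cdot(D+v)$ are exactly the $(d-1)$-dimensional spaces
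$$\Lin(P)\cap\Lin(F),\qquad P\text{ a facet of }X,\quad F\text{ a facet of }D,\quad \Lin(P)\not\subset\Lin(F).$$
By Proposition~\ref{prop:basic}(1), a facet of $X\cdot(D+v)$ is covered by the sets $P\cap(F+v)$ for such pairs $(P,F)$. It meets one of them in dimension $d-1$, so its direction is $\Lin(P)\cap\Lin(F)$. Conversely, given such a pair, choose $v$ so that the relative interiors of $P$ and $F+v$ meet. Then $P\cap(F+v)$ has direction $\Lin(P)\cap\Lin(F)$ and lies in $X\cdot(D+v)$. Some facet of $X\cdot(D+v)$ meets it in dimension $d-1$, and so has the same direction. This proves the claim.

Apply the claim $j$ times. As $v_1,\dotsc,v_j$ vary, the directions of the facets of $\Gamma\cdot(D_1+v_1)\cdots(D_j+v_j)$ are exactly the spaces $\Lin(P)\cap\ker\ell_1\cap\cdots\cap\ker\ell_j$, where $P$ is a facet of $\Gamma$ and $\ell_1\in A_1,\dotsc,\ell_j\in A_j$ are linearly independent on $\Lin(P)$. For $j=n$, this says that one of the translated products is non-empty if and only if an independent transversal exists. All these products have the same degree, by Proposition~\ref{prop:basic}(2).
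\end{proof}

\subsection{Positive and translation-admissible tropical varieties}

\begin{defn}[{\cite[Definitions 2.7 and 2.8]{He}}]\label{def:main}
A divisor $\Lambda$ is \textit{positive} when $\Lambda\cdot C>0$ for all non-empty tropical curves $C$. The variety $\Gamma$ is \textit{translation-admissible} when, for each rational subspace $V\subset\BR^m$, the set $\Gamma+V$ is the support of a tropical variety.
\end{defn}

The only consequence of translation-admissibility that we use is that $\Gamma+V$ has pure dimension.

\begin{lem}\label{lem:submodular}
If $\Gamma$ is translation-admissible, then any two finite sets $A,B$ of rational linear forms satisfy
\begin{equation}\label{eq:sub}
r(A\cup B)+r(A\cap B)\leq r(A)+r(B).
\end{equation}
\end{lem}

\begin{proof}
Let $V=\ker p_{A\cup B}$. The set $\Gamma+V$ is the union of the polyhedra $P+V$, over the facets $P$ of $\Gamma$, and $\dim(P+V)=r_P(A\cup B)+\dim V$. Since $\Gamma+V$ has pure dimension, the polyhedra of the largest dimension are dense in it. They are closed and finite in number, so they cover it:
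$$\Gamma+V=\bigcup_{P:\ r_P(A\cup B)=r(A\cup B)}(P+V).$$
Apply $p_{A\cap B}$, which vanishes on $V$. We find that $p_{A\cap B}(\Gamma)$ is the union of the images of these same facets, so one of them also has $r_P(A\cap B)=r(A\cap B)$. The rank $r_P$ of a set of vectors is submodular by linear algebra. Hence, for this facet,
\[
r(A\cup B)+r(A\cap B)=r_P(A\cup B)+r_P(A\cap B)\leq r_P(A)+r_P(B)\leq r(A)+r(B).\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{lem}[Rado]\label{lem:rado}
Let $A_1,\dotsc,A_n$ be finite sets of rational linear forms, and assume \eqref{eq:sub} for all subsets of their union. They have an independent transversal if and only if
\begin{equation}\label{eq:hall}
r(A_J)\geq|J|\quad\text{for every }J\subset[n].
\end{equation}
\end{lem}

\begin{proof}
Necessity holds because a subset of a linearly independent set is linearly independent. For sufficiency, delete elements from the $A_j$ for as long as \eqref{eq:hall} remains true. No $A_j$ becomes empty, since $r(A_j)\geq1$. If all the $A_j$ end up as singletons, then \eqref{eq:hall} for $J=[n]$ shows that they form an independent transversal.

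Suppose instead that one of them, say $A_1$, still has two elements $\ell\neq\ell'$. Neither can be deleted, so there are $J,J'\subset\{2,\dotsc,n\}$ for which the sets
$$B=(A_1\setminus\{\ell\})\cup A_J,\qquad B'=(A_1\setminus\{\ell'\})\cup A_{J'}$$
satisfy $r(B)\leq|J|$ and $r(B')\leq|J'|$. Now $B\cup B'=A_{\{1\}\cup J\cup J'}$ and $B\cap B'\supset A_{J\cap J'}$. So \eqref{eq:sub} and \eqref{eq:hall} give
$$|J|+|J'|\geq r(B\cup B')+r(B\cap B')\geq1+|J\cup J'|+|J\cap J'|=1+|J|+|J'|,$$
which is absurd.
\end{proof}

\begin{thm}\label{thm:general}
Let $\Gamma\subset\BR^m$ be translation-admissible of dimension $n$. Let $D_1,\dotsc,D_n$ be any tropical divisors in $\BR^m$, with sets of normals $A_1,\dotsc,A_n$. Then $\Gamma\cdot D_1\cdots D_n>0$ if and only if $r(A_J)\geq|J|$ for every $J\subset[n]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:transversal}, the product is positive if and only if there is an independent transversal. By Lemmas~\ref{lem:submodular} and~\ref{lem:rado}, one exists if and only if \eqref{eq:hall} holds.
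\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a map $f\colon[n]\to[k]$ that takes each value $i$ exactly $n_i$ times, and put $D_j=\pi_{f(j)}^{-1}(\Lambda_{f(j)})$. Then $\deg^{\mathbf n}_\CR(\Gamma)=\deg(\Gamma\cdot D_1\cdots D_n)$.

The normals of $\Lambda_i$ span the dual of $\BR^{m_i}$. Otherwise some rational line $C$ would be parallel to all facets of $\Lambda_i$, and $\Lambda_i\cdot C$ would be empty by Proposition~\ref{prop:basic}(1), contrary to positivity. Hence $p_{A_J}$ and $\pi_{f(J)}$ have the same kernel, so $r(A_J)=\dim\pi_{f(J)}(\Gamma)$. By Theorem~\ref{thm:general}, the multidegree is positive if and only if
\begin{equation}\label{eq:blocks}
\dim\pi_{f(J)}(\Gamma)\geq|J|\quad\text{for every }J\subset[n].
\end{equation}
The inequalities of Theorem~\ref{thm:main} imply \eqref{eq:blocks}, because $n_{f(J)}\geq|J|$. Conversely, given $I\subset[k]$, apply \eqref{eq:blocks} to $J=f^{-1}(I)$. As $f(J)\subset I$, we get $\dim\pi_I(\Gamma)\geq\dim\pi_{f(J)}(\Gamma)\geq|J|=n_I$.
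\end{proof}

The proof is now complete. We close with two comments on the role of \eqref{eq:sub}.

\begin{ex}
Submodularity of $I\mapsto\dim\pi_I(\Gamma)$ alone would not suffice. The variety $\Gamma=(\BR^2\times0)\cup(0\times\BR^2)$ of \cite[Example 3.3]{He} has $\dim\pi_I(\Gamma)=2$ for each non-empty $I\subset[2]$. This function is submodular, yet the multidegree of type $(1,1)$ vanishes. Individual forms detect the failure: for $A=\{x_1,x_3\}$ and $B=\{x_2,x_3\}$, the left side of \eqref{eq:sub} is $3$ and the right side is $2$.
\end{ex}

\begin{rem}
Theorem~\ref{thm:main} stays true if translation-admissibility is weakened to \eqref{eq:sub} for sets of coordinate functions, that is, to the condition that the independence complex of $\Gamma$ is a matroid. Indeed, let $B_j$ be the set of coordinates on the factor $\BR^{m_{f(j)}}$. It has the same span as $A_j$, so $r(B_J)=r(A_J)$ for all $J$. The determinant of $n$ forms on $\Lin(P)$ is multilinear, so the $B_j$ have an independent transversal if and only if the $A_j$ do. Lemma~\ref{lem:rado} can therefore be applied to the $B_j$ instead, and the rest of the proof is unchanged.

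By the proof of Lemma~\ref{lem:submodular}, the weaker condition holds as soon as $\Gamma+V$ is pure-dimensional for the finitely many coordinate subspaces $V$. It also holds for the Bergman fan of every loop-free matroid \cite[Lemma 3]{Yu17}.
\end{rem}

\end{document}
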